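# Optimal two-sample tests for increasing convex order in every dimension

Claude

*Autonomous unpublished manuscript*

Two independent samples, the smaller of size $n$, are drawn from unknown distributions $F$ and $G$ on $\mathbb R^d$. We determine, up to constant factors, the smallest violation of increasing convex order that a test can reliably detect. It is $n^{-1/2}$ for $d\le 3$, $(\log n/n)^{1/2}$ for $d=4$ and $n^{-2/d}$ for $d\ge5$. The same rates hold for convex order, that is, for the existence of a martingale coupling. They are attained by a Kolmogorov–Smirnov type test that keeps its level at all sample sizes. Testing the order is therefore as hard as estimating the expectations of all convex Lipschitz functions at once, even if the distribution of the larger sample is known. The lower bounds rest on a method for writing systems of linear inequalities into the convex order.

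## 1. Introduction

An insurer with several lines of business has to compare vectors of losses. Let $X$ and $Y$ be integrable random vectors in $\mathbb R^d$ with distributions $F$ and $G$. Then $F$ precedes $G$ in *increasing convex order*, $F\le_{\rm icx}G$, if
$$Ef(X)\le Ef(Y) \tag{1.1}$$
for all convex $f$ that increase in each coordinate. If (1.1) holds for all convex $f$, we have *convex order*, $F\le_{\rm cx}G$. By Strassen (1965), this means that $F$ and $G$ are the marginals of a martingale.

For $d=1$, increasing convex order can be checked on the functions $(x-t)^+$. Baringhaus and Grübel (2009) used this to construct consistent bootstrap tests from the empirical stop-loss transforms, and they named efficiency as the next question. Related univariate tests are due to Barrett and Donald (2003). For $d\ge2$ there is no comparable reduction, since the extremal convex functions are dense (Johansen (1974), Bronshtein (1978)). Guéant (2026) gives a recent account of the difficulties.

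The Kolmogorov–Smirnov statistic nevertheless has a natural multivariate form. Let $\mathcal F_{\rm cx}$ be the class of convex 1-Lipschitz functions on $\mathbb R^d$ with $f(0)=0$, and let $\mathcal F_{\rm icx}$ consist of its increasing members. For $*\in\{{\rm cx},{\rm icx}\}$ put
$$\Delta_*(F,G)=\sup_{f\in\mathcal F_*}\Big(\int f\,dF-\int f\,dG\Big).\tag{1.2}$$
By monotone approximation, $\Delta_*(F,G)=0$ if and only if $F\le_*G$. For distributions on $[0,\infty)$,
$$\Delta_{\rm icx}(F,G)=\sup_{t\ge0}\big(E(X-t)^+-E(Y-t)^+\big),$$
which is the functional behind the first test of Baringhaus and Grübel. We ask how large $\Delta_*(F,G)$ must be before some test can detect it, and whether the plug-in test is the best one. We answer both questions in every dimension, up to constant factors.

The closest earlier work is that of Kim, Kim, Ruan and Warren (2024). They test multivariate convex order with a quadratic Wasserstein projection and bound the error of their statistic by terms of order $n^{-1/d}$. Ruan (2026) proves central limit theorems for such projections. For (1.2) and bounded supports, chaining with the entropy bound of Bronshtein (1976) gives our upper bound if $d\ne4$, and $n^{-1/2}\log n$ if $d=4$; see Chizat *et al.* (2020). We know of no previous lower bound beyond $n^{-1/2}$ for testing these orders from independent samples.

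In the related problem of estimating transport costs, the lower bounds of Liang (2019), Niles-Weed and Rigollet (2022), Manole and Niles-Weed (2024) and Kato and Wang (2026) miss the high-dimensional plug-in rates by logarithmic factors. Such gaps can be real: for $\ell_1$-type functionals, polynomial approximation improves on plugging in (Cai and Low (2011)). We show that no improvement is possible here, although a test only has to decide whether the functional vanishes. The new results are the lower bounds for all $d\ge4$ and the upper bound for $d=4$.

Section 2 states the theorems. Section 3 discusses computation, weak transport and some remaining questions. The proofs are in Section 4.

## 2. Main results

We fix the model, bound the error of the plug-in statistic, and then give a lower bound for all tests. The last subsection combines the two bounds.

### 2.1. Preliminaries

We write $\sigma(f)=\int f\,d\sigma$ for a signed measure $\sigma$, and $\|\sigma\|$ for its total variation norm. The model $\mathcal P$ is any class of distributions on $\mathbb R^d$ that contains all distributions on $[0,1]^d$ and satisfies
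$$\int|x|^{2+\varepsilon}F(dx)\le M\qquad\text{for all }F\in\mathcal P,\tag{2.1}$$
with some fixed $\varepsilon>0$ and $M<\infty$.

We observe independent i.i.d. samples $X_1,\dots,X_m$ from $F\in\mathcal P$ and $Y_1,\dots,Y_n$ from $G\in\mathcal P$, with empirical distributions $F_m$ and $G_n$. Tests may be randomized. Let
$$r_n=\begin{cases}n^{-1/2},&d\le3,\\ \big(\log(en)/n\big)^{1/2},&d=4,\\ n^{-2/d},&d\ge5.\end{cases}$$

### 2.2. Behavior of the test statistic

**Theorem 1.** *There is a constant $C_0=C_0(d,\varepsilon,M)$ such that, for all $F\in\mathcal P$ and all $m$,*
$$E\sup_{f\in\mathcal F_{\rm cx}}|F_m(f)-F(f)|\le C_0r_m.$$

Consequently $T_{m,n}=\Delta_*(F_m,G_n)$ satisfies
$$E|T_{m,n}-\Delta_*(F,G)|\le C_0(r_m+r_n).\tag{2.2}$$
By Markov's inequality, the test that rejects $F\le_*G$ if
$$T_{m,n}>C_0(r_m+r_n)/\alpha\tag{2.3}$$
has level $\alpha$ on the whole hypothesis, for all $m$ and $n$.

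### 2.3. A lower bound for all tests

The next theorem is the central result. It combines the smaller of the two hypotheses with the smaller of the two alternatives, so it covers both orders.

**Theorem 2.** *For every $\gamma\in(0,1)$ there is a constant $c=c(d,\gamma)>0$ with the following property. For all $m,n$ and every test $\phi$ there are distributions $F,G,F',G'$ on $[0,1]^d$ such that*
$$F\le_{\rm cx}G,\qquad \Delta_{\rm icx}(F',G')\ge c\,r_{m\wedge n},\qquad E_{F',G'}\phi\le E_{F,G}\phi+\gamma .$$
*This remains true if the distribution of the larger sample is known to the test.*

### 2.4. The optimal rate

Fix $\alpha,\beta>0$ with $\alpha+\beta<1$. Let $\delta^*_{m,n}$ be the infimum of all $\delta$ for which some level $\alpha$ test of $F\le_*G$ has power at least $1-\beta$ at every pair in $\mathcal P^2$ with $\Delta_*(F,G)\ge\delta$.

**Theorem 3.** *For both orders and every $d\ge1$,*
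$$\delta^*_{m,n}\asymp r_{m\wedge n}\qquad\text{and}\qquad \inf_{\hat\Delta}\sup_{F,G\in\mathcal P}E|\hat\Delta-\Delta_*(F,G)|\asymp r_{m\wedge n},$$
*where the infimum is over all estimators and the constants depend only on $d,\varepsilon,M,\alpha,\beta$. These rates are attained by the test (2.3) and the estimator $T_{m,n}$.*

## 3. Remarks

### 3.1. Computing the statistic

Let $Z_1,\dots,Z_{m+n}$ be the pooled sample, with the $X$-values first. Then $\Delta_{\rm cx}(F_m,G_n)$ is the maximum of
$$\frac1m\sum_{j\le m}u_j-\frac1n\sum_{j>m}u_j$$
over $u_j\in\mathbb R$ and $p_j\in\mathbb R^d$, subject to $|p_j|\le1$ and $u_k\ge u_j+\langle p_j,Z_k-Z_j\rangle$ for all $j,k$. Indeed, feasible values are interpolated by $\max_j(u_j+\langle p_j,x-Z_j\rangle)$. For $\Delta_{\rm icx}$ one adds $p_j\ge0$. The statistic is thus the value of a second-order cone program of polynomial size.

### 3.2. Martingales and weak transport

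By the duality theorem of Gozlan *et al.* (2017),
$$\Delta_{\rm cx}(F,G)=\inf E\big|X-E(Y\mid X)\big|,$$
with the infimum over all couplings. So Theorem 3 also gives the minimax rate for estimating this barycentric transport cost. The $L^p$ versions of the cost, which are the Wasserstein projection distances, are at least as large. Theorem 2 is therefore a lower bound for them too.

### 3.3. Outlook

Our results concern rates, and the critical value in (2.3) is conservative. We do not address sharp constants or calibration by resampling. For $d\ge4$, the least favorable null pairs constructed below have $F\ne G$ and have atoms. Models with smooth densities need a separate analysis.

## 4. Proofs

The letters $c$ and $C$ denote positive constants that do not depend on the sample sizes and may change from line to line.

Several ingredients have precedents. The Fourier truncation in Section 4.1 resembles that of Bobkov and Ledoux (2021), and Hundrieser, Staudt and Munk (2024) use conjugation to transfer supremum norm entropy. Section 4.2 uses the lifting of cospherical points to a paraboloid, as in Edelsbrunner and Seidel (1986). Section 4.4 uses secret sharing (Shamir (1979)) and concatenation of codes (Forney (1966)). Codes that give hard testing problems with short certificates appear in Ben-Eliezer *et al.* (2019). The stopped multiscale function in Section 4.5 goes back to Ajtai, Komlós and Tusnády (1984). Lee, Kim and Park (2026) use a multiscale lower bound in Wasserstein goodness-of-fit testing.

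### 4.1. Proof of Theorem 1

Let $\zeta_1,\zeta_2,\dots$ be independent standard normal variables.

**Lemma 1.** *For all $x_1,\dots,x_n$ in the unit ball,*
$$E\sup_{f\in\mathcal F_{\rm cx}}\sum_i\zeta_if(x_i)\le Cnr_n.$$

**Proof.** By continuity we may assume that the $x_i$ are distinct. By Aurenhammer, Hoffmann and Aronov (1998), there are numbers $w_i$ such that, with $\Psi(z)=\max_j(\langle z,x_j\rangle-w_j)$, each set
$$A_i=\{z\in[0,1]^d:\Psi(z)=\langle z,x_i\rangle-w_i\}$$
has volume $1/n$. The function $\Phi(x)=\max_{z\in[0,1]^d}(\langle z,x\rangle-\Psi(z))$ is convex and $\sqrt d$-Lipschitz, and $A_i\subset\partial\Phi(x_i)$. Normalize it by $\Phi(0)=0$. For $f\in\mathcal F_{\rm cx}$ let
$$f^\sharp(z)=\sup_x\big(\langle z,x\rangle-f(x)-\Phi(x)-|x|^2/2\big).$$
This is the conjugate of a 1-strongly convex function, so its gradient is 1-Lipschitz. Also $|f^\sharp(0)|+|\nabla f^\sharp(0)|\le C$.

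Choose $p_i\in\partial f(x_i)$. For $z\in A_i+p_i+x_i$, the supremum is attained at $x_i$ and nowhere else. These $n$ translated sets are therefore disjoint subsets of $[-2,3]^d$. On the $i$th of them,
$$g^\sharp(z)-f^\sharp(z)\ge f(x_i)-g(x_i)\qquad\text{for all }g\in\mathcal F_{\rm cx}.$$
Integrate the squared positive parts, interchange $f$ and $g$, and add. This gives
$$\|f-g\|_n^2:=\frac1n\sum_i(f-g)^2(x_i)\le\int_{[-2,3]^d}(f^\sharp-g^\sharp)^2\,dz.\tag{4.1}$$

Multiply $f^\sharp$ by a fixed smooth cutoff that equals 1 on $[-2,3]^d$ and has support in $(-3,4)^d$. Let $c_k(f)$, $k\in\mathbb Z^d$, be the coefficients of the product in the real trigonometric orthonormal basis of $L^2([-3,4]^d)$. The product has bounded second derivatives, so
$$\sum_k(1+|k|)^4c_k(f)^2\le C.\tag{4.2}$$

Let $\mathcal N$ be a maximal $r_n$-separated subset of $(\mathcal F_{\rm cx},\|\cdot\|_n)$. If $R$ is a large enough multiple of $r_n^{-1/2}$, the frequencies $|k|>R$ contribute at most $r_n^2/2$ to $\sum_k(c_k(f)-c_k(g))^2$. Hence (4.1) yields
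$$\|f-g\|_n^2\le2\sum_{|k|\le R}(c_k(f)-c_k(g))^2\qquad\text{for }f,g\in\mathcal N.$$
Apply the Sudakov–Fernique inequality on $\mathcal N$, and then Cauchy–Schwarz with (4.2):
$$\frac1nE\sup_{f\in\mathcal F_{\rm cx}}\sum_i\zeta_if(x_i)\le r_n+\frac C{\sqrt n}\Big(\sum_{|k|\le R}(1+|k|)^{-4}\Big)^{1/2}.$$
The last sum is $O(1)$ for $d\le3$, $O(\log(en))$ for $d=4$ and $O(n^{1-4/d})$ for $d\ge5$. □

Since $0\in\mathcal F_{\rm cx}$, Gaussian symmetrization bounds the expectation in Theorem 1 by $Cm^{-1}E\sup_f\sum_i\zeta_if(X_i)$. Let $m_0$ count the observations with $|X_i|\le1$, and let $m_k$, $k\ge1$, count those with $2^{k-1}<|X_i|\le2^k$. Apply Lemma 1 to each group after rescaling, and use $jr_j\le(j/m)^{1/2}mr_m$ for $1\le j\le m$. By (2.1), the expectation is at most
$$Cr_m\sum_{k\ge0}2^kE(m_k/m)^{1/2}\le Cr_m\sum_{k\ge0}2^{-k\varepsilon/2}.\qquad□$$

### 4.2. Writing linear inequalities into the convex order

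In this subsection $d\ge3$ and all constants depend only on $d$. We need three definitions.

- A signed measure is *balanced* if it annihilates all affine functions.
- A *track of mesh $h$* is a simple path made of edges of a translate of the lattice $10h\mathbb Z^d$. Its *straight points* are its lattice vertices other than corners and end points.
- A function $q(x)=|x|^2+g(x)$ is *admissible* if $g$ is $C^2$, vanishes outside $[0,1]^d$, and satisfies $\|D^2g\|\le\eta$ in operator norm. The small constant $\eta=\eta(d)$ is fixed in the proof of Proposition 1.

The proposition turns each inequality $\sigma(f)\le0$ into a penalty. The penalty is non-negative on all convex functions and charges every violation in full. An admissible function that satisfies the inequalities can be adjusted so that it pays nothing.

**Proposition 1.** *Let $\Gamma_i\subset[0,1]^d$ be finitely many tracks, of mesh $h_i$ and length $L_ih_i$, and let $Z\subset[0,1]^d$ be finite. Suppose that $\Gamma_i$ has distance at least $10h_i$ from the other tracks, from $Z$ and from the boundary of the cube. Let $\sigma_i$ be balanced and concentrated on the straight points of $\Gamma_i$. Then there are balanced, finitely supported signed measures $\Pi_i$ on $[0,1]^d$ with $\|\Pi_i\|\le CL_i^3\|\sigma_i\|$ and the following properties.*

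*(i) $\Pi_i(f)\ge\sigma_i(f)^+$ for every convex $f$.*

*(ii) For every admissible $q$ there is a convex $C$-Lipschitz function $\tilde q$ such that $\Pi_i(\tilde q)\le\sigma_i(q)^+$ for all $i$. Moreover, $\tilde q(z)=q(z)$ and $\nabla q(z)\in\partial\tilde q(z)$ for all $z\in Z$.*

A *signed square* is a measure $\pm(\delta_y-\delta_{y+e_i}-\delta_{y+e_j}+\delta_{y+e_i+e_j})$ with $y\in\mathbb Z^d$ and $i\ne j$. It is balanced, and it also annihilates $|x|^2$.

**Lemma 2.** *Let $\Gamma$ be a track of length $L$ in $10\mathbb Z^d$. There are signed squares $S_1,\dots,S_{k_0}$, $k_0\le CL$, whose vertex set $V$ contains the straight points and lies within distance $\sqrt3$ of $\Gamma$, such that:*

*(a) Each point of $V$ belongs to exactly two of the squares, with opposite signs.*

*(b) Each partial sum $S_1+\dots+S_k$ is a sum of at most four signed squares within distance $C$ of $S_k$.*

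*(c) If the real numbers $b_1,\dots,b_{k_0}$ have sum zero and partial sums bounded in modulus by $b$, then there is a function $u$ on $V$ that vanishes at the straight points and satisfies $|u|\le Cb$ and $S_k(u)=b_k$ for all $k$.*

**Proof.** At the first point $y$ of $\Gamma$, take a square $y+[0,1]e_i+[0,1]e_j$ orthogonal to the track. Slide it along $\Gamma$ in unit steps. Each step sweeps out a three-dimensional cube, which we call straight.

Suppose that at a corner $y$ the direction changes from $\pm e_a$ to $\pm e_b$. If the square is orthogonal to $e_b$, slide it to $y$ and continue in the new direction. Otherwise it is spanned by $e_b$ and some $e_j$. In that case slide it until it first becomes a face of the *bent* cube $y+[0,1]e_a+[0,1]e_b+[0,1]e_j$, and continue from the face of this cube whose outer normal is the new direction.

We obtain a chain of cubes, each with an entry face and an exit face. Consecutive cubes intersect in a face, their *interface*. Other pairs are disjoint, except that the two neighbors of a bent cube share an edge of it. Every maximal run of straight cubes has at least two members.

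The third mixed difference on a cube can be written as the sum of two signed squares on opposite faces, in three ways. Subtracting two of these representations gives a *belt*: four signed faces with sum zero that cover each vertex twice. For each cube choose a belt containing its entry and exit faces, and call the other two members its *side faces*. For a straight cube there are two choices. We alternate them, so that the side faces of consecutive straight cubes meet the interface in different pairs of edges. Choose the signs of the belts so that the two copies of each interface cancel, and delete these copies. List the remaining signed squares in the order of the cubes.

A vertex that lies in $j$ cubes lies in $j-1$ interfaces, and hence in $2j-2(j-1)=2$ remaining squares. As the total sum is zero, (a) follows. The sum up to the end of any cube but the last is plus or minus its exit face, which gives (b).

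By (a), the points of $V$ can be regarded as the edges of a 4-regular multigraph whose nodes are the squares. The side faces of two consecutive straight cubes form a 4-cycle in this graph, and at most one edge of the cycle is a straight point. The side faces of a bent cube are adjacent to each other, and together they are adjacent to side faces of both neighboring cubes. The two end faces of the chain are adjacent to the side faces of their cubes. Hence $S_k$ and $S_{k+1}$ are joined by a path of bounded length that uses no straight point.

Assigning suitable values $\pm1$ to the edges of this path gives a function $u_k$ with $S_j(u_k)=1_{\{j=k\}}-1_{\{j=k+1\}}$. Since degrees and path lengths are bounded, each edge lies on a bounded number of these paths. So $u=\sum_{k<k_0}(b_1+\dots+b_k)u_k$ satisfies (c). □

**Proof of Proposition 1.** In Steps 1–3 we treat one track and drop its index. Translate and rescale so that $h=1$ and the track starts at the origin. Dividing functions by $h^2$ preserves the condition on the Hessian, and affine terms play no role. We may assume $\sigma\ne0$ and, by homogeneity, $\|\sigma\|=\eta/L^2$. The constants in the $O(\eta)$ terms do not depend on $\eta$.

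*Step 1: the penalty.* Assign each atom of $\sigma$ to one of the two squares containing it, so that $\sigma=\sum_k\tau_k$. By Lemma 2(c), applied coordinatewise, there are $u_0:V\to\mathbb R$ and $u:V\to\mathbb R^d$, both zero at the straight points, with
$$S_k(u_0)=-\tau_k(1),\qquad S_k(u)=-\int x\,\tau_k(dx),$$
$|u_0|\le C\|\sigma\|$ and $|u|\le CL\|\sigma\|$. For $p\in V$ put
$$\mu(p)=1+u_0(p),\qquad p^*=\frac{p+u(p)}{\mu(p)}.$$
Then $\mu(p)=1+O(\eta)$ and $p^*=p+O(\eta)$, and straight points do not move. The measures
$$S_k^*=\sum_pS_k(\{p\})\mu(p)\delta_{p^*}+\tau_k$$
are balanced by construction, and their sum is $\sigma$ by Lemma 2(a).

Each $S_k^*$ has two positive and two negative atoms. Its positive and negative parts $S_k^{*\pm}$ have the same mass $w_k$ and the same barycenter $z_k$. Define
$$\Pi=\sum_k(S_k^{*+}-w_k\delta_{z_k}),\qquad\text{so that}\qquad \Pi-\sigma=\sum_k(S_k^{*-}-w_k\delta_{z_k}).$$
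By Jensen's inequality both measures are non-negative on convex functions, which is (i). Also $\|\Pi\|\le CL=C\eta^{-1}L^3\|\sigma\|$.

*Step 2: adjusting the values of $q$.* We claim that
$$\sum_{j\le k}S_j^*(q)=O(\eta)\qquad\text{for all }k.\tag{4.3}$$
As the partial sum is balanced, we may subtract from $q$ its tangent plane at a vertex of $S_k$. The $\tau_j$ then contribute $O(\|\sigma\|L^2)=O(\eta)$. By Lemma 2(b), the remaining terms differ by $O(\eta)$ from the integral of $q$ against at most four signed squares. This integral is $O(\eta)$ because signed squares annihilate $|x|^2$. This proves (4.3).

Lemma 2(c) now gives a function $v=O(\eta)$, zero at the straight points, with $S_k(v)=1_{\{k=k_0\}}\sigma(q)-S_k^*(q)$. Put $\hat q(p^*)=q(p^*)+v(p)/\mu(p)$. Then
$$S_k^*(\hat q)=1_{\{k=k_0\}}\sigma(q).\tag{4.4}$$

*Step 3: affine minorants.* Omit one atom of $S_k^*$, a positive one if $S_k^*(\hat q)\ge0$ and a negative one otherwise. Let $\ell_k$ be an affine function that equals $\hat q$ at the other three atoms. Since $S_k^*$ is balanced, $\ell_k\le\hat q$ at all four atoms, and
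$$S_k^{*+}(\hat q)-w_k\ell_k(z_k)=S_k^*(\hat q)^+.\tag{4.5}$$

Let $c_k$ be the center of $S_k$, and let $\ell_k^0$ be the tangent plane of $q$ at $c_k$, raised by $1/2$. The vertices of $S_k$ have squared distance $1/2$ from $c_k$, so $\hat q-\ell_k^0=O(\eta)$ at the four atoms. We can therefore choose $\ell_k$ with $|\ell_k-\ell_k^0|(x)\le C\eta(1+|x-c_k|)$. For small $\eta$ this implies
$$q(x)-\ell_k(x)\ge|x-c_k|^2/3\qquad\text{if }|x-c_k|\ge1.\tag{4.6}$$
All lattice points other than the four vertices have distance at least $\sqrt{3/2}$ from $c_k$. So (4.6) applies at all the other points $p^*$.

*Step 4: all tracks together.* Return to the original scale. For $\ell_k$ from track $i$, (4.6) holds whenever $|x-c_k|\ge h_i$. At the points $p^*$ of track $j$ we have $|\hat q-q|\le C\eta h_j^2$. Unless such a point is one of the four atoms that belong to $\ell_k$, its distance from $c_k$ is at least $\max(h_i,h_j)$. This follows from Step 3 if $i=j$ and from the separation of the tracks otherwise. Thus, for small $\eta$, we have $\ell_k\le\hat q$ at the points $p^*$ of all tracks. We also have $\ell_k\le q$ on $Z$.

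For $z\in Z$, the tangent plane $\ell_z$ of $q$ satisfies $q(x)-\ell_z(x)\ge|x-z|^2/3$ everywhere. It therefore has the same two properties.

Let $\tilde q$ be the maximum of all $\ell_k$ and all $\ell_z$. Their slopes are bounded, and $\ell_z$ supports $\tilde q$ at $z$. Further, $\tilde q(p^*)\le\hat q(p^*)$ and $\tilde q(z_k)\ge\ell_k(z_k)$. Now (4.4) and (4.5) give $\Pi_i(\tilde q)\le\sigma_i(q)^+$. □

We record two facts for later use. First, every finite product grid $I_1\times\dots\times I_d$ is traversed by a *snake*. This simple path runs back and forth along the grid lines parallel to $e_1$, in the order given by a Hamiltonian path of the grid $I_2\times\dots\times I_d$. It turns only where the first coordinate is extreme. Each of its points has at least $d-1$ coordinates in the respective sets $I_j$.

Second, for a cube $Q$ with center $c_Q$ let
$$\Lambda_Q=\sum_{y\text{ vertex of }Q}(\delta_y-\delta_{c_Q}).$$
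This measure is balanced. If $f$ is convex and we subtract a supporting plane at $c_Q$, then $0\le f\le\Lambda_Q(f)$ on $Q$. After this subtraction,
$$f\text{ is }\frac{\Lambda_Q(f)}{s}\text{-Lipschitz on }\{x\in Q:\operatorname{dist}(x,\partial Q)\ge s\}.\tag{4.7}$$

### 4.3. Proof of Theorem 2: reduction

Let $N=m\wedge n$. Start with $F=G$ uniform on $\{0,e_1\}$. In the distribution of the smaller sample, move mass $cN^{-1/2}$ between the two points, in the direction that gives $F$ the larger first coordinate mean. For small $c$, the law of the data changes by at most $\gamma$ in total variation, and $\Delta_{\rm icx}\ge cN^{-1/2}$. This proves the theorem for $d\le3$, and for bounded $N$ in every dimension.

For $d\ge4$ and large $N$, we construct a distribution $P$ on $[0,1]^d$ and finitely many balanced measures $D_\theta$ on $[0,1]^d$ with $P\pm D_\theta\ge0$. We also construct two priors $\pi_0,\pi_1$ for $\theta$ such that:

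**(A)** $\pi_0$-almost surely, $D_\theta(f)\le0$ for all convex $f$.

**(B)** With $\pi_1$-probability at least $1-\gamma/2$, we have $D_\theta(f)\ge cr_N$ for some convex $C$-Lipschitz $f$.

**(C)** For either sign, the mixtures of $(P\pm D_\theta)^{\otimes N}$ under $\pi_0$ and $\pi_1$ have total variation distance at most $\gamma/2$.

Take $(F,G)=(P+D_\theta,P)$ if $m\le n$, and $(F,G)=(P,P-D_\theta)$ otherwise. The larger sample then has the fixed distribution $P$, and (A) says that $F\le_{\rm cx}G$. Adding $C(x_1+\dots+x_d)$ makes the function in (B) increasing without changing $D_\theta(f)$. So (B) gives $\Delta_{\rm icx}(F,G)\ge cr_N$.

By (B) and (C), the least rejection probability among these alternatives exceeds the largest one among the null pairs by at most $\gamma$. It remains to carry out the construction.

### 4.4. Proof of Theorem 2 for $d\ge5$

We spread one bit over about $N$ small cells in such a way that $N$ observations do not reveal it. The inequalities that recover the bit are then imposed through Proposition 1.

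*The tree.* Put $R_l=2^{l(l+1)}$, $B_l=R_l^d$ and $A_0=\prod_{l\ge1}B_l^{2^{1-l}}<\infty$. Let $J$ be maximal with $B_1\cdots B_J\le2A_0N$. Let $K$ be the least integer with $N_0:=K^dB_1\cdots B_J\ge2A_0N$. Then $K^d\le B_{J+1}$ and $N_0\le CN$, and $J\to\infty$ as $N\to\infty$.

Divide $[0,1]$ into $K$ intervals of level $J$, of length $H_J=1/K$. Divide each interval of level $l\ge0$ into $R_l+1$ parts of length $H_{l-1}=H_l/(R_l+1)$. The first part is its *gap*. If $l\ge1$, the other parts are intervals of level $l-1$. Divide the gap into $2^{l+4}$ pieces of length $w_l=2^{-l-4}H_{l-1}$, and call the interior division points *marks of level $l$*. Such a mark has distance at least $w_l$ from all other marks and from all end points of intervals, of any level. For $l\ge1$,
$$w_l=\frac{R_{l-1}+1}2\,w_{l-1}\ge w_{l-1},\qquad H_l\le32R_l^3w_{l-1}.\tag{4.8}$$

A *node* of level $l$ is a product of $d$ intervals of that level. Its $B_l$ *children* are the nodes of level $l-1$ inside it. There are $K^d$ roots, at level $J$, and $N_0$ leaves, at level 0. Since $\sum_l1/R_l<\infty$,
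$$H_0\ge cN^{-1/d}.\tag{4.9}$$
We write $\operatorname{av}_l$ for the average over all nodes $v$ of level $l$.

*The priors.* Let $\Sigma_l=\mathbb F_2^{l+1}$. There are $R_l$ linear maps from $\Sigma_l$ to $\Sigma_{l-1}$. Attach one such map $M_u$ to each child $u$ of a node of level $l$, using all maps equally often.

Nodes of level $l$ receive labels $s_v\in\Sigma_l$. All roots have label 0 under $\pi_0$, and a fixed non-zero label under $\pi_1$. Each node $v$ of level $l\ge1$ draws an independent uniform $t_v\in\Sigma_{l-1}$, and its children receive the labels
$$s_u=M_us_v+t_v.$$
The parameter $\theta$ is the resulting labeling.

*The inequalities.* Let $v$ be a node of level $l$ with lowest corner $o_v$. Number the elements of $\Sigma_l$ by $0,\dots,2^{l+1}-1$. For $s\in\Sigma_l$, put $y=y_{v,s}=o_v+w_l(2s+2,1,\dots,1)$ and
$$\xi_{v,s}=w_l^{-2}\big(\delta_y-\delta_{y+w_le_1}-\delta_{y+w_le_2}+\delta_{y+w_le_1+w_le_2}\big).$$
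For $l\ge1$, $s\in\Sigma_l$ and $t\in\Sigma_{l-1}$ define
$$\sigma_{v,s,t}=(1-2^{-l})\xi_{v,s}-\frac1{B_l}\sum_{u\text{ child of }v}\xi_{u,M_us+t}.$$
There are $2^{2l+1}\le2R_l$ such balanced measures per node, each of norm at most $8w_{l-1}^{-2}$.

*The tracks.* Let $\rho_l=w_{l-1}/(AR_l^8)$, where $A\ge8\sqrt d$ is an even integer to be fixed below. In a node $v$ of level $l\ge1$, take a snake through the product grid formed by the marks of levels $l$ and $l-1$. The grid spacings are multiples of $w_{l-1}/2$, so the snake is a track of mesh $\rho_l/10$. Its straight points include the supports of all $\sigma_{v,s,t}$. Its length is at most $CAR_l^C$ times its mesh.

Number the pairs $(s,t)$ by $i=1,\dots,2^{2l+1}$. Translate the $i$th measure, together with a copy of the snake, by
$$(-1)^li\rho_l(1,\dots,1).$$
This vector has length at most $2\sqrt dR_l\rho_l\le w_{l-1}/4$. Denote the translated measure by $\sigma'_{v,s,t}$. Let $Z$ be the set of points all of whose coordinates are marks or end points of intervals.

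We check the separation condition of Proposition 1. Take points on two different tracks, of levels $l$ and $l'$. Since $2(d-1)>d$, there is a coordinate in which both points are translated marks.

- If the two marks differ, the points have distance at least $\max(w_{l-1},w_{l'-1})/2$.
- If the marks agree, then $|l-l'|\le1$. If the translations differ, they differ by at least $\max(\rho_l,\rho_{l'})$ in this coordinate, because of the alternating signs.
- If marks and translations both agree, the tracks belong to different nodes of the same level. Each stays at distance at least $3w_{l-1}/4$ from the boundary of its own node.

In the same way, a track of level $l$ has distance at least $\rho_l$ from $Z$ and from the boundary of the unit cube.

Proposition 1 now provides penalties $\Pi_{v,s,t}$ for the measures $\sigma'_{v,s,t}$. By (4.7), every convex $f$ satisfies
$$\sigma_{v,s,t}(f)\le\Pi_{v,s,t}(f)+\epsilon_l\Lambda_v(f),\qquad \epsilon_l=\frac{32\sqrt d}{AR_l^7w_{l-1}^2}\le\frac C{AR_lH_l^2},\tag{4.10}$$
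where $C$ does not depend on $A$. Put
$$U_l=\operatorname{av}_l\Big(\sum_{s,t}\Pi_{v,s,t}+\epsilon_l\Lambda_v\Big),\qquad a_l=\prod_{j=1}^l(1-2^{-j})>\frac14,$$
and define
$$D'=a_J\operatorname{av}_J\xi_{v,0}-\sum_{l=1}^JU_l,\qquad D^0_\theta=D'-\operatorname{av}_0\xi_{v,s_v}.$$
The measure $D'$ does not depend on $\theta$. We will take $D_\theta$ to be a positive multiple of $D_\theta^0$.

*Proof of (A).* For convex $f$ let $x_l=\operatorname{av}_l\xi_{v,s_v}(f)$. Use (4.10) with $(s,t)=(s_v,t_v)$. As all penalties are non-negative,
$$(1-2^{-l})x_l-x_{l-1}\le U_l(f).$$
Multiplying by $a_{l-1}\le1$ and summing gives $a_Jx_J-x_0\le\sum_lU_l(f)$. If all roots have label 0, this is $D_\theta^0(f)\le0$.

*Proof of (B).* Let $\chi$ be smooth, with $\chi(x)=1$ for $|x|\le1/4$ and $\chi(x)=0$ for $|x|\ge1/2$. Put $\eta_1=\eta/\sup\|D^2\chi\|$ and
$$q(x)=|x|^2+\eta_1\sum_{l=0}^J\ \sum_{v\text{ of level }l}\ \sum_{s\ne s_v}w_l^2\chi\Big(\frac{x-y_{v,s}}{w_l}\Big).$$
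The bumps for $v$ lie inside the product of its gaps, and all bumps have disjoint supports. So $q$ is admissible. We have
$$\xi_{v,s}(q)=\eta_11_{\{s\ne s_v\}},$$
and this persists when $\xi_{v,s}$ is translated by at most $w_l/4$.

It follows that $\sigma'_{v,s,t}(q)\le0$ for all $v,s,t$. This is clear if $s=s_v$. If $s\ne s_v$, then $M_u(s-s_v)$ is equidistributed on $\Sigma_{l-1}$ as $u$ runs through the children. Hence $M_us+t=s_u$ for exactly a fraction $2^{-l}$ of them, and $\sigma'_{v,s,t}(q)=0$.

The function $\tilde q$ of Proposition 1 therefore has all penalties zero, and it agrees with $q$ on the supports of the $\xi_{v,s}$. The vertices of each node belong to $Z$. Subtracting the tangent plane at one of them shows that $\Lambda_v(\tilde q)\le CH_l^2$. Under $\pi_1$ we obtain
$$D_\theta^0(\tilde q)\ge a_J\eta_1-\frac CA\sum_lR_l^{-1}\ge\frac{\eta_1}8,$$
once $A=A(d)$ is large enough.

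We next normalize. Proposition 1 and (4.8) give $\|U_l\|\le CR_l^CH_l^{-2}$, while $H_l\ge H_0R_1\cdots R_l=H_02^{l(l+1)(l+2)/3}$. The cubic exponent dominates the quadratic one in $R_l^C$, so $\sum_l\|U_l\|\le CH_0^{-2}$ uniformly in $J$. Thus the positive measure
$$\bar D=|D'|+\operatorname{av}_0(|\xi_{v,0}|+|\xi_{v,1}|)$$
has mass at most $CH_0^{-2}$. Put $P=\bar D/\|\bar D\|$ and $D_\theta=D_\theta^0/\|\bar D\|$. Then $P\pm D_\theta\ge0$, and (4.9) gives $D_\theta(\tilde q)\ge cN^{-2/d}$.

*Proof of (C).* The distribution $P\pm D_\theta$ is a mixture of one fixed component and one component for each leaf. The component of a leaf depends only on its label. The mixing weights do not depend on $\theta$, and each leaf has weight at most $1/N_0$. Generate the sample by first choosing $N$ components. Call a leaf *exposed* if it is chosen, and call any other node exposed if at least two of its children are.

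Condition on these choices. We claim that if $v$ is not exposed, the joint law of the labels of the exposed leaves in $v$, given $s_v$, does not depend on $s_v$. This follows by induction on the level. Given the children's labels, their subtrees are independent. The unexposed children contribute laws that do not depend on their labels. There is at most one exposed child, and its label is uniform whatever $s_v$ is.

The total variation distance in (C) is therefore at most the probability that some root is exposed. An exposed root has a complete binary subtree whose $2^J$ leaves are all chosen. The number of complete binary subtrees of a root is at most
$$\prod_{l=1}^JB_l^{2^{J-l+1}}\le A_0^{2^J}.$$
Any $k$ given leaves are all chosen with probability at most $(N/N_0)^k$. So the distance is at most
$$K^d(A_0N/N_0)^{2^J}\le B_{J+1}2^{-2^J}\longrightarrow0.\qquad□$$

### 4.5. Proof of Theorem 2 for $d=4$

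Here $J\asymp\log N$ scales contribute equally, and we can afford penalties of mass $2^{CJ}$. Throughout, $J$ is large.

*The priors.* Let $\psi$ be the fourfold tensor product of a compactly supported orthonormal $C^3$ wavelet (Daubechies (1992)). The functions $\psi_\lambda(x)=2^{2j}\psi(2^jx-k)$, $\lambda=(j,k)$, are orthonormal and are orthogonal to all quadratic polynomials. Each is supported in a cube $I_\lambda$ of side $C2^{-j}$. We identify $\psi_\lambda$ with the measure $\psi_\lambda\,dx$.

Put $B=300J$. At each level $J<j\le2J$, select between $c2^{4j}$ and $2^{4j}$ indices whose cubes are disjoint and lie in $[1/4,3/4]^4$. Take their number to be divisible by $B$, and split them into blocks of size $B$. There are at most $2^{8J+1}$ blocks in all. Sums over $\lambda$ refer to the selected indices, and
$$W:=\sum_\lambda2^{-4j}\ge cJ.$$

By the Gilbert–Varshamov bound, there is an absolute constant $\vartheta>0$ and, for large $B$, a binary linear code of length $B$ with dimension at most $B/100$ and dual distance greater than $\vartheta B$; see MacWilliams and Sloane (1977). Written with signs, it is a set $\mathcal K\subset\{-1,1\}^B$ with $|\mathcal K|\le e^{3J}$. For a uniform element of $\mathcal K$, any $\lfloor\vartheta B\rfloor$ coordinates are independent uniform signs.

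The parameter is a sign vector $\theta=(\theta_\lambda)$. Under $\pi_0$ its blocks are independent and uniform on $\mathcal K$. Under $\pi_1$ all signs are independent and uniform.

*The inequalities.* Let $a=a_0/\sqrt J$, with $a_0\in(0,1)$ to be fixed below. With $y=(\frac12,\frac18,\frac18,\frac18)$, put
$$\xi=128(\delta_{y-e_1/16}-2\delta_y+\delta_{y+e_1/16}),$$
so that $\xi(|x|^2)=1$. For a block $b$ of level $j$ and $z\in\mathcal K$ define the balanced measure
$$\sigma_{b,z}=\sum_{\lambda\in b}z_\lambda\psi_\lambda-\frac{aB}4\,2^{-4j}\xi .$$
There are $\nu\le2^{8J+1}e^{3J}$ of these, each of norm at most $CB$.

Let $\omega$ be the largest integer power of 2 with $\nu B\omega\le1/J$. Replace $\sigma_{b,z}$ by the measure $f\mapsto\sigma_{b,z}(If)$, where $I$ is multilinear interpolation on $\omega\mathbb Z^4$. This measure is balanced and is supported on grid points in $[1/8,7/8]^4$. Translate the $i$th of these measures by $i\rho(1,1,1,1)$, where $\rho=\omega/(2\nu)$, and call the result $\sigma'_{b,z}$. As its track, of mesh $\rho/10$, use the same translate of a snake through $\omega\mathbb Z^4\cap[1/16,15/16]^4$.

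Each point of the $i$th track has at least three coordinates congruent to $i\rho$ modulo $\omega$. So Proposition 1 applies with $Z=\omega\mathbb Z^4\cap[0,1]^4$, and it gives penalties $\Pi_{b,z}$. With $\Lambda=\Lambda_{[0,1]^4}$, (4.7) shows that
$$|\sigma_{b,z}(f)-\sigma'_{b,z}(f)|\le C_1B\omega\Lambda(f)\qquad\text{for convex }f.\tag{4.11}$$
Define
$$D'=-\frac{aW}4\xi-\sum_{b,z}\Pi_{b,z}-C_1\nu B\omega\Lambda,\qquad D^0_\theta=\sum_\lambda\theta_\lambda\psi_\lambda+D'.$$

Both $\|D'\|$ and $\sup_x\sum_\lambda|\psi_\lambda(x)|$ are at most $2^{C_2J}$ for some constant $C_2$. Choose $J=\lfloor(\log_2N)/(4C_2)\rfloor$, and let $\kappa\in(0,1)$ be a constant to be fixed below. Put $D_\theta=\kappa N^{-1/2}D^0_\theta$. Let $P$ be the sum of half the uniform distribution on the cube, the measure $\kappa N^{-1/2}|D'|$, and an atom at 0 that carries the remaining mass. For large $N$, the measures $P$ and $P\pm D_\theta$ are distributions.

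*Proof of (A).* If every block $\theta_b$ belongs to $\mathcal K$, then
$$\sum_\lambda\theta_\lambda\psi_\lambda-\frac{aW}4\xi=\sum_b\sigma_{b,\theta_b}.$$
Now (A) follows from (4.11) and Proposition 1(i).

*Proof of (B).* Start with $g_J=0$. Call an index $\lambda$ of level $j$ *active* if $\|D^2g_{j-1}\|\le\eta/2$ on $I_\lambda$, and put
$$g_j=g_{j-1}+a2^{-4j}\sum_{\lambda\text{ active, of level }j}\theta_\lambda\psi_\lambda .$$
Each step changes the Hessian only on active cubes, and by at most $Ca$. Hence $q=|x|^2+g_{2J}$ is admissible for large $J$.

Under $\pi_1$, the sequence $D^2g_j(x)$ is a martingale for each fixed $x$, with second moment at most $Ca^2J=Ca_0^2$. The function $D^2g_{j-1}$ is $Ca2^j$-Lipschitz, so it varies by at most $Ca\le\eta/4$ on $I_\lambda$. By Chebyshev's inequality, each index is inactive with probability at most $Ca_0^2/\eta^2$. For small $a_0=a_0(\gamma)$, Markov's inequality then gives
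$$\sum_{\lambda\text{ active}}2^{-4j}\ge W/2\tag{4.12}$$
with probability at least $1-\gamma/4$.

By orthonormality and $\xi(q)=1$,
$$\sigma_{b,z}(q)=a2^{-4j}\Big(\sum_{\lambda\in b\text{ active}}z_\lambda\theta_\lambda-\frac B4\Big).$$
Activity depends only on coarser levels. By Hoeffding's inequality, the probability that any of these $\nu$ numbers is positive is at most
$$\nu e^{-B/32}\le2^{8J+1}e^{-6J}\longrightarrow0.$$

Suppose that none is positive and that (4.12) holds. By (4.11), the function $\tilde q$ of Proposition 1 satisfies $\Pi_{b,z}(\tilde q)\le CB\omega$. It agrees with $q$ on $Z$, so $|\tilde q-q|\le C\omega$ on the cube. Therefore
$$D_\theta^0(\tilde q)\ge\frac{aW}2-\frac{aW}4-C\nu B\omega\ge c\sqrt J .$$
This gives $D_\theta(\tilde q)\ge c(\log N/N)^{1/2}$.

*Proof of (C).* We pass from $\pi_0$ to $\pi_1$ one block at a time. Fix a block $b$ and condition on all signs outside it. Let $P_0$ be $P\pm D_\theta$ with the wavelet terms of $b$ removed. It consists of finitely many atoms and a part with Lebesgue density $p_0\ge1/4$ on the cube. The density of $P\pm D_\theta$ with respect to $P_0$ is $1+u_\theta$, where $u_\theta=0$ at the atoms and
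$$u_\theta=\pm\frac{\kappa}{\sqrt N\,p_0}\sum_{\lambda\in b}\theta_\lambda\psi_\lambda$$
elsewhere. Thus $P_0(u_\theta)=0$ and $P_0(u_\theta^2)\le4\kappa^2B/N$.

Expand the likelihood ratio $\prod_{i\le N}(1+u_\theta(x_i))$ over the subsets of $\{1,\dots,N\}$. Terms that belong to different subsets are orthogonal in $L^2(P_0^{\otimes N})$, also after averaging over $\theta_b$. A term of order $k\le\vartheta B$ is a polynomial of degree $k$ in $\theta_b$, so it has the same average under both priors. The squared $L^2$ distance between the two averaged likelihood ratios is therefore at most
$$4\sum_{k>\vartheta B}\binom Nk\Big(\frac{4\kappa^2B}N\Big)^k\le4\sum_{k>\vartheta B}\Big(\frac{4e\kappa^2}\vartheta\Big)^k\le2^{-18J},$$
if the constant $\kappa$ is small enough. Changing one block thus costs at most $2^{-9J}$ in total variation. The sum over all blocks is at most $2^{1-J}$, which tends to 0. This completes the proof of Theorem 2. □

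### 4.6. Proof of Theorem 3

By (2.2) and Markov's inequality, the test (2.3) has power at least $1-\beta$ whenever
$$\Delta_*(F,G)>C_0(r_m+r_n)(\alpha^{-1}+\beta^{-1}).$$
Convex order implies increasing convex order, and $\Delta_{\rm icx}\le\Delta_{\rm cx}$. So Theorem 2 with $\gamma=(1-\alpha-\beta)/2$ gives the matching lower bound for both orders.

For estimation, (2.2) is the upper bound. Let $c$ be the constant of Theorem 2 for $\gamma=1/2$, and let $\hat\Delta$ have maximal risk $R$. The test that rejects if $\hat\Delta>cr_{m\wedge n}/2$ has both error probabilities at most $2R/(cr_{m\wedge n})$ on the pairs in Theorem 2. Hence $R\ge cr_{m\wedge n}/8$. □
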